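\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rot}{rot}

\title{An elementary construction of the $SU(n)$-bracket of webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sikora's theorem on the existence and uniqueness of
the bracket invariant of $n$-webs in $\R^3$. We define the bracket by a state
sum, and we reduce its invariance under the second and third Reidemeister
moves, its invariance under moves through vertices, and the sink-source
relation to situations in which each diagram has a single state. The proof
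uses no quantum groups and no representation theory, and it assumes neither
the Yang--Baxter equation nor the existence of the HOMFLYPT polynomial.
\end{abstract}

\section{Introduction}

The Kauffman bracket, \cite{Ka}, gives a construction of the $SU_2$-quantum
invariant which needs nothing but link diagrams and Reidemeister moves.
Kuperberg found its counterpart for $SU_3$, \cite{Ku}, and Sikora extended
both to a bracket $\br{\cdot}$ of $n$-valent ribbon graphs for every
$n\geq 2$, \cite{Si}. Sikora's relations have since become the basis of
$SL_n$-skein theory, see for example \cite{LS,Po,DKOPT}.

Although these relations are elementary, the proof of their consistency in
\cite{Si} is not. Isotopy invariance is deduced there from the
Reshetikhin--Turaev theorem, \cite{RT}, after the vertices are shown to be
morphisms of $U_q(sl_n)$-modules. The relation which removes a sink and a
source is deduced from quantum Schur--Weyl duality, from properties of
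idempotents in the Hecke algebra, and from a recursion for partial closures
of the antisymmetrizer. The later treatments known to us, \cite{LS,Po,DKOPT},
also rest on representations of $U_q(sl_n)$, as does the spider of \cite{CKM}.

In this paper we prove Sikora's theorem (Theorem \ref{skein}) directly. We
also show that our bracket is his contraction of tensors (Theorem
\ref{tensors}), so that both \cite[Theorems 1 and 17]{Si} are recovered. Apart
from elementary facts about link and braid diagrams, we quote only the
Reidemeister theorem for ribbon graphs.

The argument is based on one observation. Suppose that the arcs of a tangle
lie one above another, and that their incoming labels weakly decrease from the
top arc to the bottom one. Then the tangle has only one state (Lemma
\ref{stack}), and a Reidemeister move visibly preserves its weight. The skein
relation allows us to restack the arcs of a move without affecting its
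validity. Therefore we may first look at the labels and then choose the
stacking which suits them. Relations involving a vertex are treated in the
same spirit: each has to be tested on one labeling of the legs only.

The state sum itself is not new. For links it is the vertex model of Jones
and Turaev, \cite{Jo,T1}, cf.\ \cite{Ja}. For webs without crossings it is,
up to relabeling, the formula of \cite[Theorem 9]{Si}, and the cancellation
of angles in Lemma \ref{planar} comes from there as well. A related state sum
for trivalent graphs is due to Murakami, Ohtsuki and Yamada, \cite{MOY}.
Restacking is borrowed from the constructions of the HOMFLYPT polynomial by
descending diagrams, \cite{Ho,LM,PT}, and the passage from the second
Reidemeister move to the third by smoothing a crossing is Kauffman's,
\cite{Ka}. Lemma \ref{alt} is the usual description of the top quantum
exterior power. Our contribution is the verification, in which the labels
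dictate the stacking. We have not seen it elsewhere.

\subsection{Webs}\label{s_webs}

Fix $n\geq 2$. An \emph{$n$-web} is an oriented surface in $\R^3$ made of
finitely many directed annuli, directed bands, and discs, called
\emph{vertices}. Each vertex is either a \emph{sink}, at which $n$ bands end,
or a \emph{source}, at which $n$ bands begin, and it has a marked boundary
point away from the bands. Webs without vertices are framed oriented links.

We represent webs by diagrams with blackboard framing and with the positive
side facing the reader. Bands and annuli are drawn as smooth curves. A vertex
is drawn as a small rectangle whose $n$ \emph{legs} meet one side at right
angles, with the marked point on the opposite side. Planar isotopies are taken
through such diagrams. The Reidemeister theorem for ribbon graphs,
\cite[\S 5]{RT}, \cite[Ch.~I, \S\S 3--4]{T2}, cf.\ \cite[\S 2.2]{DKOPT},
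states that diagrams of isotopic webs are related by planar isotopies and by
the following moves and their inverses, with arbitrary directions of strands:
\begin{itemize}
\item[(R1)] cancellation of two adjacent kinks of opposite signs;
\item[(R2)] the second Reidemeister move;
\item[(R3)] the third Reidemeister move;
\item[(V)] pushing an arc which crosses over all $n$ legs of a vertex, or
under all of them, to the other side of that vertex.
\end{itemize}

\subsection{The bracket of $n$-webs}

Let $z=q-q^{-1}$ and $[n]=\sum_{a=1}^n q^{n+1-2a}$, so that
$z[n]=q^n-q^{-n}$. We use the following tangles, all directed upwards.
\begin{itemize}
\item $L_+$, $L_-$, $L_0$ are the positive crossing, the negative crossing,
and two vertical arcs. In $L_+$ the overpass starts on the left.
\item $K_+$, $K_-$, $I$ are an arc with a positive kink, with a negative
kink, and with no kink.
\item $B_\sigma$, for $\sigma\in S_n$, is the positive braid representing
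$\sigma$ in which any two strands cross at most once. It is unique up to
isotopy. Its number of crossings is the number of inversions, $l(\sigma)$.
At each crossing, the strand whose initial point is further left is on top.
\item $X$ consists of $n$ strands ending at a sink and, above it, $n$ strands
beginning at a source. The two marked points face each other.
\end{itemize}
As usual, the webs in a relation coincide outside the indicated tangles.

\begin{theorem}[Sikora]\label{skein}
Exactly one isotopy invariant of $n$-webs,
$\br{\Gamma}\in\Z[q^{\pm\frac1n}]$, has the following properties:
\begin{itemize}
\item[\rm(i)] $q^{\frac1n}\br{L_+}-q^{-\frac1n}\br{L_-}=(q-q^{-1})\br{L_0}$;
\item[\rm(ii)] $\br{K_\pm}=q^{\pm(n-\frac1n)}\br{I}$;
\item[\rm(iii)] $\br{X}=q^{n(n-1)}\sum_{\sigma\in S_n}
(-q^{\frac{1-n}{n}})^{l(\sigma)}\br{B_\sigma}$;
\item[\rm(iv)] $\br{\Gamma\cup O}=[n]\br{\Gamma}$, where $O$ is a trivially
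framed unknot split from $\Gamma$;
\item[\rm(v)] $\br{\emptyset}=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Existence is Theorem \ref{main} below. Uniqueness is the standard argument,
as in \cite{Si}. Every band joins a source to a sink, so a web with vertices
has one of each. Drag a sink through the complement of the web until it faces
a source as in $X$. Then (iii) expresses the bracket through webs with fewer
vertices, and we are left with links. By (i), a crossing of a link diagram can
be changed at the cost of a diagram with fewer crossings, and suitable changes
produce a framed unlink. Its bracket is determined by (ii), (iv) and (v).
\end{proof}

\subsection{The state sum}

For a word $u\in\{1,\dots,n\}^n$, let $\omega(u)=0$ if $u$ has a repeated
letter. Otherwise let $\omega(u)=(-q)^{l(u)}$, where $l(u)$ is the number of
pairs $i<j$ with $u_i>u_j$.

The crossings of a diagram $D$ cut its strands, both upper and lower, into
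\emph{segments}. A \emph{state} $s$ of $D$ labels the segments by numbers
$1,\dots,n$, subject to the two rules below, which also assign weights to the
vertices and the crossings.

\emph{At a vertex}, the legs have distinct labels. Turn the page so that the
legs are directed upwards, and read their labels from left to right as a word
$u$. The weight is $\omega(u)$.

\emph{At a crossing} of sign $\eps=\pm1$, let $a$ be the label arriving on
the overpass and $b$ the label arriving on the underpass. One of the following
occurs.
\begin{itemize}
\item A \emph{pass}: $a$ leaves on the overpass and $b$ on the underpass.
The weight is $q^\eps$ if $a=b$, and $1$ otherwise.
\item An \emph{exchange}, allowed only if $a<b$: now $b$ leaves on the
overpass and $a$ on the underpass. The weight is $\eps z$.
\end{itemize}

Smooth all exchanges according to the orientation, and go straight through
all passes. This decomposes $D$ into curves $C$, each carrying a single label
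$s(C)$. Let $\ind(C)\in\R$ be the total anticlockwise rotation of the tangent
vector of $C$, measured in full turns. Put
\[
\rot(s)=\sum_C\,(n+1-2s(C))\ind(C),\qquad
Z(D)=\sum_s q^{\rot(s)}\prod_x(\text{weight of $x$ in $s$}),
\]
where $x$ runs over the vertices and the crossings. Finally, let $w(D)$ be
the sum of the signs of the crossings, and define
\[
\br{D}=q^{-w(D)/n}Z(D).
\]

\begin{theorem}[Proof in Sections \ref{s_inv} and \ref{s_rel}]\label{main}
\leavevmode
\begin{itemize}
\item[\rm(a)] $\br{D}$ lies in $\Z[q^{\pm\frac1n}]$ and depends only on the
isotopy class of the web represented by $D$.
\item[\rm(b)] It has properties {\rm(i)--(v)} of Theorem \ref{skein}.
\end{itemize}
\end{theorem}

\section{The bracket as a contraction of tensors}

This section is not needed for Theorem \ref{skein}. It connects the state sum
with the definition in \cite[\S 2]{Si}, which we now recall. Let $V$ have a
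basis $e_1,\dots,e_n$, with the dual basis $e^1,\dots,e^n$. Read diagrams from
the bottom to the top, with $V$ on upward strands and $V^*$ on downward ones.
Decompose $D$ into vertical arcs, cups, caps, and crossings and vertices
directed upwards. Assign to $L_\pm$ the operators $\hat R^{\pm1}$, where
\[
q^{\frac1n}\hat R(e_a\otimes e_b)=
\begin{cases}
e_b\otimes e_a & \text{if } a>b,\\
q\,e_a\otimes e_a & \text{if } a=b,\\
e_b\otimes e_a+z\,e_a\otimes e_b & \text{if } a<b.
\end{cases}
\]
With $e_u=e_{u_1}\otimes\dots\otimes e_{u_n}$, assign $\sum_u\omega(u)e_u$ to
a source and $e_u\mapsto\omega(u)$ to a sink. A cap and a cup directed to the
right receive
\[
e_a\otimes e^b\mapsto q^{2a-n-1}\delta_{ab}
\qquad\text{and}\qquad
\sum_a q^{n+1-2a}e^a\otimes e_a,
\]
and those directed to the left receive $e^a\otimes e_b\mapsto\delta_{ab}$ and
$\sum_a e_a\otimes e^a$.

\begin{theorem}[Proof in Section \ref{s_tensors}]\label{tensors}
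The contraction of these tensors equals $\br{D}$. Consequently, it is an
isotopy invariant with properties {\rm(i)--(v)}.
\end{theorem}

\section{Preliminaries for the proofs}

We treat $q$ as a positive real number, so that its real powers make sense.
Nothing is lost, since an identity between Laurent polynomials in
$q^{\frac1n}$ which holds for all $q>0$ holds formally.

For a tangle diagram $T$ and a labeling $\lambda$ of its endpoints, let
$Z_\lambda(T)$ be the above sum taken over the states which extend $\lambda$.
Since $\ind$ is additive under subdivision of curves, a diagram $D$ containing
$T$ satisfies $Z(D)=\sum_\lambda Z_\lambda(T)Z_\lambda(D\setminus T)$. Hence a
linear relation between tangles which holds for every $\lambda$ remains true
inside any larger diagram. This is the meaning of the relations written below
without $\lambda$. We draw braids with vertical ends, so that $\rot(s)=0$ for
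all their states.

\subsection{Planar isotopies, crossings and kinks}

\begin{lemma}\label{planar}
\leavevmode
\begin{itemize}
\item[\rm(a)] $Z(D)\in\Z[q^{\pm1}]$ for every web diagram $D$.
\item[\rm(b)] $Z$ is invariant under planar isotopies fixed near the
endpoints.
\item[\rm(c)] $Z$ is unchanged if all directions are reversed and every label
$a$ is replaced by $n+1-a$.
\end{itemize}
\end{lemma}

\begin{proof}
Modulo $\Z$, $\ind(C)$ is zero if $C$ is closed, and otherwise it is the
final direction of $C$ minus the initial one. The $n$ curves at a vertex have
the same direction there and carry the labels $1,\dots,n$. Their
contributions to $\rot(s)$ cancel, because $\sum_a(n+1-2a)=0$. Thus $\rot(s)$
modulo $\Z$ depends only on the labels and directions at the endpoints of the
tangle, and it vanishes if there are none. This gives (a). It also gives (b),
since $\rot(s)$ varies continuously and the weights do not change.

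In (c), both factors of $(n+1-2s(C))\ind(C)$ change sign. The word at a
vertex is reversed and complemented, which preserves its number of
inversions. Signs of crossings are preserved. So is the rule for an exchange,
which says that the label increases along the overpass.
\end{proof}

\begin{lemma}\label{basic}
\leavevmode
\begin{itemize}
\item[\rm(a)] $Z(L_+)-Z(L_-)=zZ(L_0)$.
\item[\rm(b)] Adding a disjoint circle multiplies $Z$ by $[n]$.
\item[\rm(c)] $Z(K_\pm)=q^{\pm n}Z(I)$, on whichever side of the arc the kink
lies.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let the incoming labels be $a,b$, from left to right. Passes with
$a\ne b$ cancel in the difference. What remains has outgoing labels $a,b$. Its
coefficient is $q-q^{-1}$ if $a=b$, it is $z$ if $a<b$ (an exchange in $L_+$),
and it is $-(-z)$ if $a>b$ (an exchange in $L_-$).

(b) The circle contributes $\sum_a q^{\pm(n+1-2a)}=[n]$.

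(c) By Lemma \ref{planar}(c), we may assume that the loop runs clockwise.
Then $K_\pm$ is $L_\pm$ with its two right ends joined. Let $a$ be the
incoming label of $K_+$. The crossing is either a pass with both labels $a$,
or an exchange which splits off a clockwise circle with a label $b>a$. In
both cases the outgoing label is $a$, and the sum is
\[
q\cdot q^{2a-n-1}+(q-q^{-1})\sum_{b=a+1}^n q^{2b-n-1}=q^n.
\]
By (a) and (b), the factor for $K_-$ is $q^n-z[n]=q^{-n}$.
\end{proof}

\subsection{Stacked tangles}

A tangle diagram is \emph{stacked} if it consists of arcs
$\alpha_1,\dots,\alpha_k$ without self-crossings such that, for $i<j$, the
arc $\alpha_i$ passes over $\alpha_j$ wherever they cross.

\begin{lemma}\label{stack}
Assign labels $a_1\geq\dots\geq a_k$ to the initial points of the arcs
$\alpha_1,\dots,\alpha_k$ of a stacked tangle. Then there is exactly one state
with these incoming labels, namely the one without exchanges.
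\end{lemma}

\begin{proof}
As we travel along $\alpha_j$, the label can rise only at an exchange with a
lower arc, and then it rises to a label found on that arc. By downward
induction on $j$, all labels on $\alpha_j$ are at most $a_j$. Similarly, the
label can drop only to a label found on a higher arc. By upward induction,
all labels on $\alpha_j$ are at least $a_j$. Hence the label is constant along
each arc, and there are no exchanges.
\end{proof}

\subsection{Alternating functions}

Consider a tangle entered from below by $n$ vertical strands, and fix the
labels of its other endpoints. Its state sum is then a function $f$ of the
word $u\in\{1,\dots,n\}^n$ on these strands. Attaching a positive crossing
of the strands $i,i+1$ underneath replaces $f$ by the function $fR_i$ given by
\begin{equation}\label{R}
(fR_i)(aa)=qf(aa),\qquad (fR_i)(ba)=f(ab),\qquad
(fR_i)(ab)=f(ba)+zf(ab),
\end{equation}
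where $a<b$ and only the letters in positions $i,i+1$ are shown. We use
\eqref{R} to define $fR_i$ for every function $f$ on words. It gives
$R_i^2=zR_i+1$. We call $f$ \emph{alternating} if $fR_i=-q^{-1}f$ for
$i=1,\dots,n-1$.

\begin{lemma}\label{alt}
The alternating functions are exactly the multiples of $\omega$. In
particular, two of them coincide if they agree on one word with distinct
letters.
\end{lemma}

\begin{proof}
By \eqref{R}, the condition $fR_i=-q^{-1}f$ says that $f(aa)=0$ and
$f(ba)=-qf(ab)$ for $a<b$. Sorting $u$ by adjacent transpositions, we see
that these equations hold for all $i$ precisely when
$f(u)=\omega(u)f(1\,2\dots n)$ for all $u$.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{s_inv}

Lemma \ref{planar} gives integrality and invariance under planar isotopies,
and Lemma \ref{basic}(c) gives invariance under (R1). Three moves remain.

\subsection{The moves (R2) and (R3)}

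These moves preserve $w$. The two sides $T,T'$ of such a move consist of two
or three arcs, stacked in the same order. If we keep the projections and
change that order, we get another move of the same kind. Fix the labels
$\lambda$ of the endpoints, and let $\delta=Z_\lambda(T)-Z_\lambda(T')$.

\emph{For a suitable order, $\delta=0$.} Stack the arcs so that their
incoming labels weakly decrease from the top to the bottom. By Lemma
\ref{stack}, each side has one state with these incoming labels, and in it
every arc keeps its label. The move preserves $\ind$ of each arc and the sum
of the signs of the crossings between any two arcs. Hence the two states have
the same outgoing labels and make the same contribution.

\emph{For (R2), $\delta$ does not depend on the order.} One side of the move
has no crossings. The other is a bigon $T_{+-}$ or $T_{-+}$, depending on the
order, where the subscripts are the signs of its two crossings. Writing $0$
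for a smoothed crossing, we get from Lemma \ref{basic}(a)
\[
Z(T_{+-})=Z(T_{--})+zZ(T_{0-}),\qquad
Z(T_{-+})=Z(T_{--})+zZ(T_{-0}).
\]
If the arcs run in the same direction, then $T_{0-}$ and $T_{-0}$ are both a
single negative crossing. If they run in opposite directions, then both are
obtained from the same pair of disjoint arcs by adding one negative kink. In
either case $Z(T_{0-})=Z(T_{-0})$, by Lemmas \ref{planar}(b) and
\ref{basic}(c). This proves invariance under (R2).

\emph{For (R3), $\delta$ does not depend on the order.} It suffices to
interchange two arcs which are adjacent in the order. This switches their
crossing, which has the same sign in $T$ and in $T'$. By Lemma
\ref{basic}(a), $\delta$ changes by
$\pm z\bigl(Z_\lambda(T_0)-Z_\lambda(T_0')\bigr)$, where $T_0,T_0'$ have that
crossing smoothed. In $T_0$ and $T_0'$ the third arc lies above both of the
resulting disjoint arcs, or below both. So $T_0$ and $T_0'$ differ by a planar
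isotopy or by two moves (R2), and the change is zero. This proves invariance
under (R3).

\subsection{The move (V)}

By Lemma \ref{planar}(c), we may assume that the vertex is a sink. Let $T$ be
the side of the move on which an arc $\beta$ crosses the $n$ legs, and let
$T'$ be the side without crossings. All crossings of $T$ have the same sign
$\eps$, so $w(T)-w(T')=n\eps$, and we have to prove that
\begin{equation}\label{V}
Z(T)=q^\eps Z(T').
\end{equation}

Fix the labels at the ends of $\beta$, and regard both sides as functions of
the word entering the legs. The right side is a multiple of $\omega$. The left
side is alternating too. Indeed, a positive crossing attached underneath can
be moved past $\beta$ by (R3), and once it is next to the sink it can be
replaced by the factor $-q^{-1}$, because $\omega$ is alternating. By Lemma
\ref{alt}, it is enough to check \eqref{V} on the word $1\,2\dots n$.

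Let $c$ be the incoming label of $\beta$. If $\beta$ lies over the legs, then
its label can only rise. If it lies under them, then its label can only drop.
In neither case can $\beta$ have an exchange with the leg labeled $c$, since
that would make its label rise to $c$, or drop to $c$, respectively. So this
leg brings the label $c$ to the sink. The first exchange along $\beta$, if
there were one, would send a second label $c$ to the sink, which is forbidden.

Therefore $T$ has only one state with these incoming labels, and all its
crossings are passes. Exactly one of them has equal labels, and it has weight
$q^\eps$. The outgoing label, the weight of the sink and $\rot$ are the same
as for the unique state of $T'$. This proves \eqref{V}. \qed

\section{Proof of Theorem \ref{main}(b)}\label{s_rel}

Properties (i), (ii) and (iv) are Lemma \ref{basic} multiplied by the
appropriate powers of $q^{-\frac1n}$, and (v) holds by definition. Let
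$N=n(n-1)/2$. Since $w(X)=0$ and $w(B_\sigma)=l(\sigma)$, property (iii) reads
\[
Z(X)=q^{2N}\sum_{\sigma\in S_n}(-q)^{-l(\sigma)}Z(B_\sigma).
\]
Fix the outgoing word $v$, and let $f(u)$ be the value of the sum over
$\sigma$ on the incoming word $u$. We have to prove that
\begin{equation}\label{X}
\omega(u)\,\omega(v)=q^{2N}f(u).
\end{equation}

The function $f$ is alternating. To see this, fix $i$ and group the braids
$B_\sigma$ in pairs. In the first member of a pair, the strands starting at
$i$ and $i+1$ do not cross. The second member is the first with a positive
crossing of these strands attached underneath. If $g$ is the part of $f$
coming from the first members, then $f=g-q^{-1}gR_i$, and
\[
fR_i=gR_i-q^{-1}(z\,gR_i+g)=q^{-2}gR_i-q^{-1}g=-q^{-1}f.
\]

By Lemma \ref{alt}, it is enough to check \eqref{X} for $u=n\dots2\,1$, where
$\omega(u)=(-q)^N$. Each $B_\sigma$ is stacked, with its strands ordered by
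their initial points from left to right. By Lemma \ref{stack}, it has one
state with incoming word $u$, and that state contributes $1$. Its outgoing
word has $N-l(\sigma)$ inversions, since each crossing removes one. Every word
with distinct letters arises in this way from exactly one $\sigma$. Hence
$f(u)=(-q)^{-N}\omega(v)$, and both sides of \eqref{X} are equal to
$(-q)^N\omega(v)$. \qed

\section{Proof of Theorem \ref{tensors}}\label{s_tensors}

Expand the contraction in the bases $e_a$, $e^a$. The entries of
$q^{\frac1n}\hat R$ are the weights of a positive crossing. By invariance
under (R2), the entries of its inverse are the weights of a negative crossing.
The entries of the vertex tensors are the weights of the vertices. So the
terms of the expansion correspond to the states $s$ of $D$, and the crossings
supply the common factor $q^{-w(D)/n}$.

Each curve $C$ of a state is closed, or it begins and ends pointing upwards.
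Therefore $\ind(C)$ is the signed number of points at which its tangent
vector points to the right. This is the number of its cups directed to the
right minus the number of its caps directed to the right. Hence the cups and
caps together contribute $q^{\rot(s)}$. \qed

\end{document}
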